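\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The equations of state for purely kinetic k-essence that come from superconducting defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which purely kinetic k-essence models describe a stable superconducting membrane in five dimensions. On a compact range of states, the necessary and sufficient condition is $\rho>0$ and $0<c_s^2<-w$. Necessity holds for defects of any codimension with a neutral carrier. In particular, stable Witten strings and walls are always supersonic, as had been observed numerically. For sufficiency we construct a smooth potential for two canonical fields whose ground-state walls reproduce the prescribed Lagrangian exactly. We then find the realizable part of the model $\rho=d+bp+cp^2$ of Cordero, Gonz\'alez and Queijeiro. In the two-field theory, only a discrete family of curves in their allowed parameter region extends to the infinite future. We also obtain optimal two-sided bounds on the luminosity distance.
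\end{abstract}

\section{Introduction}

Supernova distances show that the cosmic expansion is accelerating \cite{SN}. One candidate for the cause is k-essence, a scalar field with a non-canonical kinetic term \cite{kess}. Its purely kinetic version is fixed by one function $F(X)$ \cite{pure}, which is usually chosen by hand.

Lagrangians of this form also govern the phase of a condensate trapped on a topological defect \cite{Witten}. Combining this fact with the idea that the universe is a wall in five dimensions \cite{RuSh}, Cordero, Gonz\'alez and Queijeiro \cite{CGQ} proposed the equation of state
\be
\rho=d+bp+cp^2. \label{quad}
\ee
It generalizes the string model of Carter and Peter \cite{CP}. They integrated it and restricted its parameters by requiring $\rho>0$ and $0\le c_s^2\le1$. They left open the construction of the five-dimensional field theory and the changes that it might bring.

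What is known about the equation of state of such defects comes mainly from numerical solutions and special potentials \cite{Peter92,Peter96,HC,BCP}. Peter \cite{Peter92} found that transverse waves on a Witten string outrun sound. Carter and Peter \cite{CP} report this supersonic behavior in all the examples then studied, for spacelike and for moderate timelike currents. It matters for string loops, because subsonic rings are always classically stable and supersonic ones need not be \cite{CM}. We know of no general proof of it. In the opposite direction, $F(X)$ can be recovered from a homogeneous complex field by a Legendre transform \cite{TF}, but there is no defect in that construction.

Here we solve both the direct and the inverse problem. We prove that stability of the defect implies supersonicity, which for k-essence reads $c_s^2<-w$. We then prove that walls obey no further restriction. This supplies the flat five-dimensional theory asked for in \cite{CGQ}. It also replaces the parameter conditions found there by necessary and sufficient ones, for an arbitrary function $\rho(p)$. The basic tools are Derrick's scaling \cite{Derrick} and Bogomolny's bound \cite{Bog}, applied to a whole family of defects at once.

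Section 2 derives the Lagrangian of a defect and characterizes its stability. Section 3 proves the criterion and applies it to (\ref{quad}). Section 4 gives the cosmological consequences, and Section 5 concludes.

\section{Purely kinetic k-essence on a defect}

For a Lagrangian $F(X)$ with $X=\frac12\partial_\mu\phi\,\partial^\mu\phi>0$,
\be
p=F,\qquad \rho=2XF'-F,\qquad w=\frac p\rho,\qquad c_s^2=\frac{F'}{F'+2XF''}. \label{fluid}
\ee
To derive $F$, consider flat spacetime with coordinates $x^\mu$ along the defect and $y\in\mathbb R^n$ across it, and take
\be
\mathcal L=-\tfrac14G_{MN}\cdot G^{MN}+\tfrac12|D\Phi|^2+\tfrac12|\partial\Sigma|^2-V(\Phi,|\Sigma|^2). \label{bulk}
\ee
Here $\Phi$ is any multiplet of real scalars and $G$ is the strength of an optional gauge field $B$ with compact group. The complex carrier $\Sigma$ is gauge neutral. The potential is smooth, and at the vacua $V=0$ and $\Sigma=0$. A \emph{wall} has $n=1$ and no gauge field, and joins two different vacua. The neutral Witten string has $n=2$.

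Put $\Sigma=\sigma(y)e^{i\phi(x)}$ with $\partial_\mu\phi$ constant, and let $u=(B_i,\Phi,\sigma)$ depend only on $y$. The field equations say that $u$ is a critical point of $\cE_X=E_0+E_1+E_2$, where
\be
E_0=\int(V-X\sigma^2),\qquad E_1=\frac12\int(|D_i\Phi|^2+|\partial_i\sigma|^2),\qquad E_2=\frac14\int|G_{ij}|^2 .
\ee
A \emph{superconducting defect} is a solution with $\sigma>0$ that is localized. By this we mean that, up to gauge, it tends exponentially with its derivatives to a stable vacuum, in which the carrier mass satisfies $m^2>2X$. On a smooth branch $u_X$ we also require $\partial_Xu$ to be localized. A \emph{ground state} minimizes $\cE_X$ in its topological class. We define
\be
F(X)=-\cE_X[u_X],\qquad E=-F,\qquad Q=\int\sigma^2 .
\ee
Since $u_X$ is critical, $F'=Q$ along a branch. The integrated stress tensor is $Q\,\partial_\mu\phi\,\partial_\nu\phi-\eta_{\mu\nu}F$, which is that of k-essence.

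Let $M$ be the Hessian operator of $\cE_X$ at $u$. A defect is \emph{linearly stable} if no perturbation with a square-integrable transverse profile grows exponentially in time. The next argument is a form of a standard criterion for transverse instability \cite{RT}.

\begin{lemma}\label{stab}
A linearly stable superconducting defect has $M\ge0$. For walls with $X>0$ the converse holds.
\end{lemma}

\noindent\emph{Proof.} The essential spectrum of $M$ is nonnegative because the vacuum is stable. So if $M\not\ge0$, its lowest spectral value is an eigenvalue $-\nu^2<0$. For $X\le0$ choose $\phi$ static. An $x$-independent perturbation $\xi$ of $u$ then obeys $\partial_t^2\xi+M\xi=0$ and can grow.

For $X>0$ take $\phi=\omega t$ with $\omega^2=2X$, and write $\Sigma=(\sigma+\xi_\sigma+i\eta)e^{i\omega t}$. Perturbations with wave number $k$ along the defect obey
\be
(\partial_t^2+k^2+M)\xi=2\omega\,\partial_t\eta\;e_\sigma,\qquad
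(\partial_t^2+k^2+M_-)\eta=-2\omega\,\partial_t\xi_\sigma. \label{lin}
\ee
Here $e_\sigma$ is the unit vector in the $\sigma$ direction, $M_-=-\nabla_y^2+2V_q-2X$, and $q=\sigma^2$. Since $M_-\sigma=0$ and $\sigma>0$, we have $M_-\ge0$. If there is a gauge field, we take $\xi$ orthogonal to gauge transformations. This subspace is preserved by $M$ and by the projection on $e_\sigma$, and on it $\delta B_\mu=0$ solves the remaining equations.

A mode proportional to $e^{\Gamma t}$ exists when the self-adjoint operator
\[
N(\Gamma)\xi=(\Gamma^2+k^2+M)\xi+4\omega^2\Gamma^2\,e_\sigma(\Gamma^2+k^2+M_-)^{-1}\xi_\sigma
\]
has a kernel. Fix $0<k<\nu$. The bottom of the spectrum of $N(\Gamma)$ is continuous in $\Gamma$, negative at $\Gamma=0$ and positive at $\Gamma=\nu$. It therefore vanishes at some $\Gamma>0$. Since $N\ge M+k^2$, the spectrum below $k^2$ is discrete, so zero is an eigenvalue and the defect is unstable.

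Conversely, (\ref{lin}) conserves
\[
\|\partial_t\xi\|^2+\|\partial_t\eta\|^2+\langle\xi,(M+k^2)\xi\rangle+\langle\eta,(M_-+k^2)\eta\rangle .
\]
If $M\ge0$, this excludes exponential growth. $\square$

\section{The model}

We ask which functions $F$ the theories (\ref{bulk}) can produce. For walls the answer is complete.

\begin{theorem}\label{main}
Let $F$ be smooth, with $F'>0$, near a compact interval $I\subset(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Near $I$, $F$ is the Lagrangian of a smooth branch of linearly stable superconducting walls of some theory (\ref{bulk}).
\item[(ii)] Near $I$, $F$ is the Lagrangian of the ground-state walls of a theory (\ref{bulk}) with a single real field $\Phi$.
\item[(iii)] On $I$, $F<0$ and $(F^2)''<0$.
\item[(iv)] On $I$, $\rho>0$ and $0<c_s^2<-w$.
\end{enumerate}
\end{theorem}

Conditions (iii) and (iv) are equivalent by (\ref{fluid}). Indeed, (iii) gives $F''>0$ and $\rho>0$, while (iv) gives $F<0$ and $F'+2XF''>0$. In both cases we can use
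\be
-w-c_s^2=-\frac{X\,(F^2)''}{\rho\,(F'+2XF'')}. \label{ident}
\ee
The next two subsections prove the remaining implications.

\subsection{Stable defects are supersonic}

For wall ground states there is a short explanation of (iii). Optimizing over the width of a trial profile gives $E(X)^2=4\inf_uE_1E_0$. This is an infimum of affine functions of $X$, so it is concave. The general statement is as follows.

\begin{theorem}\label{super}
Let $u_X$, with $X$ of either sign in an open interval, be superconducting defects of (\ref{bulk}) in any codimension. Suppose that they form a smooth, linearly stable branch, or that they are ground states and $F$ is twice differentiable. Then $F<0$, $F'>0$ and $(F^2)''<0$.
\end{theorem}

\noindent\emph{Proof.} We first show that every localized variation $\xi$ satisfies
\be
F''\ \ge\ 4\int\sigma\xi_\sigma-\langle\xi,M\xi\rangle. \label{var}
\ee
On a smooth branch, differentiating the field equations gives $M\partial_Xu=2\sigma e_\sigma$. Hence $F''=2\int\sigma\,\partial_X\sigma=\langle\partial_Xu,M\partial_Xu\rangle$. By Lemma \ref{stab}, $\langle\partial_Xu-\xi,M(\partial_Xu-\xi)\rangle\ge0$, and this is (\ref{var}). For ground states,
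\[
F(X+\epsilon)\ge-\cE_{X+\epsilon}[u+\epsilon\xi]=F+\epsilon Q+\epsilon^2\Big(2\int\sigma\xi_\sigma-\tfrac12\langle\xi,M\xi\rangle\Big)+o(\epsilon^2)
\]
for both signs of $\epsilon$. This gives $F'=Q>0$ and again (\ref{var}).

Now dilate the profile by $y\to e^{-\tau}y$, treating $B_i$ as a one-form. Then $E_j\to e^{(n-2j)\tau}E_j$ and $Q\to e^{n\tau}Q$. Stationarity in $\tau$ gives $nE=2E_1+4E_2>0$, so $F<0$. The generator $\xi^0$ of the dilation is localized up to gauge, and
\[
\int\sigma\xi^0_\sigma=\frac{nQ}2,\qquad
K:=\langle\xi^0,M\xi^0\rangle=\sum_j(n-2j)^2E_j .
\]
Taking $\xi=\mu\xi^0$ in (\ref{var}) gives $F''\ge2\mu nQ-\mu^2K$ for all real $\mu$. Hence $K>0$ and
\be
F''\ \ge\ \frac{n^2F'^2}{K},\qquad K=n^2E-4(n-1)E_1-8(n-2)E_2. \label{gap}
\ee
For $n\ge2$ we have $K<n^2E$. Thus $EF''>F'^2$, which is $(F^2)''<0$.

For $n=1$ we have $E_2=0$ and $K=E$, so strictness needs one more step. Here $\xi^0=-y\,\partial_yu$ and $M\xi^0=2\partial_y^2u$. Take $\xi=(Q/E)\xi^0+\epsilon\psi$, where $\psi$ has compact support and only $\Phi$ components. Then (\ref{var}) becomes
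\[
F''\ge\frac{Q^2}E-\frac{4\epsilon Q}E\int\psi\cdot\partial_y^2\Phi-\epsilon^2\langle\psi,M\psi\rangle .
\]
Since $\Phi$ is bounded and not constant, $\partial_y^2\Phi\not\equiv0$. A suitable $\psi$ and a small $\epsilon$ give $F''>Q^2/E$. $\square$

\medskip
This shows that (i) and (ii) each imply (iii).

In the language of \cite{CP}, transverse and longitudinal waves have speeds $c_E^2=T/U$ and $c_L^2=-dT/dU$, where $U$ is the energy density and $T$ the tension. For $X>0$ these are $-w$ and $c_s^2$. For $X<0$ we have $U=-F$ and $T=2XF'-F$, so $c_E^2-c_L^2=X(F^2)''/(EF')$. Together with (\ref{ident}), this gives
\be
c_E^2>c_L^2\qquad\text{for all }X\ne0 .
\ee
No stable neutral Witten string or wall is subsonic or transonic, whatever the potential. For strings, (\ref{gap}) gives the quantitative form $F''\ge F'^2/(2E_2)$, where $E_2$ is the magnetic energy of the vortex.

\subsection{The five-dimensional potential}

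We label the states by a parameter $\lambda$, so that we can later reach $X=0$. A dot denotes $\partial_\lambda$.

\begin{lemma}\label{build}
Let $X,Q,E$ be smooth on $J=[\lambda_0,\lambda_1]$, with $X(\lambda_1)>0$ and
\be
\dot X\ge0,\qquad Q\ge0,\qquad E>0,\qquad \dot E=-Q\dot X,\qquad E\dot Q>Q^2\dot X. \label{hyp}
\ee
Let $J'\subset J$ be a compact interval that omits $\lambda_1$, and also omits $\lambda_0$ unless $Q(\lambda_0)=0$. Then there is a smooth $V(\Phi,q)\ge0$ on $\mathbb R\times[0,\infty)$, vanishing only at two nondegenerate vacua $(\pm\Phi_v,0)$, with the following property. For each $\lambda\in J'$ there is a localized ground-state wall at $X(\lambda)$ with $\cE_X=E(\lambda)$. Its fields $\Phi$ and $\sigma^2$ depend smoothly on $\lambda$, and $\sigma>0$ when $Q>0$.
\end{lemma}

The idea is to make the wall cross a long shallow valley in field space at constant $\sigma$. There the potential is essentially a Legendre transform, as in \cite{TF}, but of $F^2$ in place of $F$. The ends of the valley are joined to the vacua, and their contribution is compensated exactly.

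\medskip\noindent\emph{Step 1: a family of superpotentials.}
Fix $m^2>2\max X$ and put $\kappa=\sqrt{m^2-2X}$, so that $\kappa\dot\kappa=-\dot X$. Let $L=1/\varepsilon$ be large and set $\Phi_v=L+3$. Choose a smooth, odd, nondecreasing function $\chi(\Phi)$ that is $0$ near $[0,L+1]$ and $1$ near $[L+2,\infty)$. The shape of its step is independent of $\varepsilon$. For a function $A(\Phi,\lambda)$ even in $\Phi$, define
\begin{align}
W_\lambda&=\int_0^\Phi A\,d\Phi-\tfrac12\kappa\chi\sigma^2,\\
V_\lambda&=\tfrac12|\nabla W_\lambda|^2+Xq=\tfrac12\big(A-\tfrac12\kappa\chi'q\big)^2+\tfrac12\kappa^2\chi^2q+Xq .
\end{align}
If $V\ge V_\lambda$, then every profile joining the vacua satisfies
\be
\cE_X[u]\ge\frac12\int|\partial_yu-\nabla W_\lambda|^2dy+\int_{-\Phi_v}^{\Phi_v}A\,d\Phi. \label{bog}
\ee
A flow line of $\nabla W_\lambda$ along which $V=V_\lambda$ is therefore a ground state. Written as a graph $q=q_*(\Phi,\lambda)$, the flow line obeys
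\be
\partial_\Phi q_*=-\frac{2\kappa\chi q_*}v,\qquad v=A-\tfrac12\kappa\chi'q_*,\qquad q_*(0,\lambda)=\varepsilon^2S(\lambda). \label{flow}
\ee
We determine $A$ and $S$ from
\begin{gather}
\dot A=-\dot X\,q_*\Theta,\qquad \Theta=\frac{1-\chi^2}v+\frac{\chi'}{2\kappa}, \label{evol}\\
\int_{-L-2}^{L+2}q_*\Theta\,d\Phi=Q,\qquad \int_{-\Phi_v}^{\Phi_v}A(\Phi,\lambda_0)\,d\Phi=E(\lambda_0). \label{norm}
\end{gather}
Where $\chi^2=1$, equation (\ref{evol}) means $\dot A=0$. Since $\dot E=-Q\dot X$, these equations imply $\int A\,d\Phi=E(\lambda)$ for all $\lambda$.

\medskip\noindent\emph{Step 2: solving the equations.}
Fix a smooth nondecreasing $f$ with $f(z)=0$ for $z\le0$ and $f(z)=1$ for $z\ge\frac12$. Fix a smooth $g$ that equals $1$ near $0$, is positive on $[0,1)$, and equals $1-z$ for $z\ge\frac12$. With a small constant $\delta>0$, take
\[
A(\Phi,\lambda_0)=
\begin{cases}
\big(\varepsilon^2T_0^2/4+\delta^2f(\Phi-L)\big)^{1/2},&0\le\Phi\le L+2,\\
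A(L+2,\lambda_0)\,g(\Phi-L-2),&\Phi\ge L+2 .
\end{cases}
\]
The second condition in (\ref{norm}) is solved by $T_0=E(\lambda_0)-C_0\delta+O(\varepsilon)$, where $C_0=2\big(1+\int_0^1\sqrt f+\int_0^1g\big)$.

On $[0,L+1]$ we have $\chi=0$ and $q_*=\varepsilon^2S$. There (\ref{evol}) is solved by
\be
A^2=\varepsilon^2T^2/4+\delta^2f(\Phi-L),\qquad \dot T=-4S\dot X/T,\qquad T(\lambda_0)=T_0. \label{valley}
\ee
On the unit interval $[L+1,L+2]$ write $q_*=\varepsilon^2S\hat q$, and regard $A$ as a continuous function close to the constant $\delta$. For small $\varepsilon$, (\ref{flow}) determines $\hat q>0$ as a smooth function of $(A,S,\lambda)$, with bounds uniform in $\varepsilon$. The first condition in (\ref{norm}) becomes
\be
Q=S\left[\frac4T+2\varepsilon\int_0^1\frac{dz}{\sqrt{T^2/4+\delta^2f(z)/\varepsilon^2}}+2\varepsilon^2\int_{L+1}^{L+2}\hat q\,\Theta\,d\Phi\right].
\ee
For fixed $\delta$, and $T$ in a compact subset of $(0,\infty)$, the last two terms are $O(\varepsilon)$ together with their derivatives in $(T,A,S,\lambda)$. The implicit function theorem gives $S=QT/4+O(\varepsilon)$ in $C^1$, and $S$ has the sign of $Q$.

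Equations (\ref{evol}) and (\ref{valley}) are now an ordinary differential equation for $(T,A)$ in $\mathbb R\times C^0$. As $\varepsilon\to0$ its right side converges in $C^1$ to that of $\dot T=-Q\dot X$, $\dot A=0$. The limiting solution has
\be
T=E-C_0\delta,\qquad 4\dot S=(E-C_0\delta)\dot Q-Q^2\dot X .
\ee
By (\ref{hyp}) we can fix $\delta$ so that both quantities are positive on $J$. For small $\varepsilon$ the solution then exists on all of $J$, with $A>0$, $v>0$, and $\dot S$ bounded below by a positive constant.

The solution is smooth in $\Phi$ by induction. Indeed, $\hat q$ has one more $\Phi$ derivative than $A$, and (\ref{evol}) is an ordinary differential equation at each $\Phi$. The pieces join smoothly because $\chi$ is constant near $L+1$ and $L+2$.

The flow lines are also ordered. On the unit interval, $\hat q=\exp(-2\kappa\int\chi\,d\Phi/v)$, with $\dot\kappa\le0$ and $\dot v=O(\varepsilon^2)$. Hence, for small $\varepsilon$,
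\be
\dot q_*\ge\varepsilon^2\hat q\,\big(\dot S-O(\varepsilon^2)\big)>0 .
\ee
They therefore foliate a region $\Omega$ of the strip $|\Phi|\le L+2$, and their label $\lambda(\Phi,q)$ is smooth on $\Omega$.

\medskip\noindent\emph{Step 3: the potential.}
Differentiating $V_\lambda$ and using (\ref{evol}) gives
\be
\partial_\lambda V_\lambda=\dot X\,(q-q_*)\left[\frac{\chi'}{2\kappa}\big(A-\tfrac12\kappa\chi'q\big)+(1-\chi^2)\frac Av\right]. \label{key}
\ee
On $\Omega$ the bracket is nonnegative, because $q=O(\varepsilon^2)$ and $A$ is close to $\delta$ wherever $\chi'\ne0$. Since $q_*$ increases with $\lambda$, the maximum
\[
\bar V=\max_{\lambda\in J}V_\lambda
\]
is attained at $\lambda=\lambda(\Phi,q)$. Thus $\bar V$ is smooth on $\Omega$ and equals $V_\lambda$ on the flow line $\lambda$. Where $\chi^2=1$, all the $V_\lambda$ coincide and $\bar V=\frac12A^2+\frac12m^2q$.

Choose a smooth cutoff $0\le\zeta\le1$ on the half-plane $q\ge0$, supported in the interior of the union of these two regions. Require $\zeta=1$ on the flow lines with $\lambda\in J'$ and for $|\Phi|\ge L+2$. The conditions on $J'$ make this possible. Set
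\be
V=\zeta\bar V+(1-\zeta)\,C(1+q^2),
\ee
with $C$ so large that $C(1+q^2)\ge\bar V$ for $|\Phi|\le L+2$.

Then $V$ is smooth, $V\ge V_\lambda$ everywhere, and equality holds on the flow line $\lambda\in J'$. The bound $V\ge V_{\lambda_1}$ shows that $V>0$ except at $(\pm\Phi_v,0)$. Near these points $V$ is a positive definite quadratic form in $(\Phi\mp\Phi_v,\sigma)$. Each flow line has $\partial_y\Phi>0$ and approaches both vacua exponentially. By (\ref{bog}) it is a ground state with $\cE_X=E(\lambda)$. $\square$

\medskip
If (iii) holds, apply Lemma \ref{build} with $\lambda=X$, $Q=F'$ and $E=-F$ on an interval slightly larger than $I$. This gives (ii). Ground states have $M\ge0$, so Lemma \ref{stab} gives (i). Theorem \ref{main} is proved.

The criterion can be checked without integrating the equation of state. From $2XF'=\rho+p$ we get $X(F^2)''=F'\,d(p\rho)/dp$. A compact range of states of any smooth $\rho(p)$ therefore comes from stable walls if and only if
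\be
p<0,\qquad \rho+p>0,\qquad \frac{d(p\rho)}{dp}<0. \label{crit}
\ee
This covers polynomials of every degree. For the generalized Chaplygin gas $p\propto-\rho^{-\gamma}$ \cite{BBS} with $\rho+p>0$, it gives exactly $0<\gamma<1$. For (\ref{quad}) the last inequality is
\be
d+2bp+3cp^2<0. \label{critq}
\ee
As in \cite{CGQ}, we distinguish cases by the sign of $\Delta=4cd-(b+1)^2$.

\subsection{The case $\Delta<0$}

Put $2\alpha=\sqrt{-\Delta}$ and $2h=b+1-2\alpha$. The branch studied in \cite{CGQ} is
\be
cp=P-h,\qquad c\rho=P^2+(2\alpha-1)P+h,\qquad P=\frac{2\alpha X^\alpha}{1-X^\alpha}, \label{branch}
\ee
with $0<X<1$. Here $F'>0$ requires $c>0$, and $X\to0$ is the infinite future. That paper accepts the whole branch when $\alpha\ge1$ and $h\ge0$. Condition (\ref{critq}) reads
\be
3P^2+2(2\alpha-1-h)P-2(\alpha-1)h<0. \label{critP}
\ee
If $h\le0$, then $p>0$. If $h>0$ and $\alpha<1$, (\ref{critP}) fails near $P=0$. If $h>0$ and $\alpha\ge1$, the left side is nonpositive at $P=0$ and positive at $P=h$. The realizable states are then exactly those with
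\be
p<p_+=\frac{-b+\sqrt{b^2-3cd}}{3c},\qquad\text{that is,}\qquad w<-\frac3{b+2\sqrt{b^2-3cd}}. \label{pplus}
\ee
This set is nonempty when $\alpha>1$. When $\alpha=1$ it is $X<(b-3)/(b+3)$, which is nonempty only for $b>3$.

The range for $\alpha=1$ is the one on which Carter and Peter found their model to be supersonic \cite[Eq.~(15)]{CP}. They allowed the model up to zero tension. Theorem \ref{super} shows that the additional states describe no stable superconducting defect of (\ref{bulk}). The same holds for the dust and radiation stages in \cite{CGQ}, and for every state of the example $\alpha=1$, $b=3$ displayed there.

A stronger restriction appears if the wall is to exist up to $X=0$.

\begin{theorem}\label{late}
Consider theories with one real field $\Phi$, a smooth potential and nondegenerate vacua. The branch (\ref{branch}) can be produced for all small $X>0$ by a smooth branch of linearly stable walls, converging in $H^1$ to a wall as $X\to0$, if and only if
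\be
\alpha=1,\ \ b>3,\qquad\text{or}\qquad\alpha=1+\frac1\ell,\ \ b>2\alpha-1,\quad\ell=1,2,\dots \label{quant}
\ee
In these cases, for any $p_1<p_+$, a single potential produces all states with $p\le p_1$.
\end{theorem}

\noindent\emph{Proof.} For $\alpha=1$ and $b>3$, apply Lemma \ref{build} with $\lambda=X$ on an interval containing $0$ in its interior. At $X=0$ the last condition in (\ref{hyp}) is $h>1$, that is, $b>3$. For $\alpha=1+1/\ell$ take $X=\lambda^\ell$ and $\lambda_0=0$. Then $E$ is smooth in $\lambda$, and
\[
Q=F'=\frac{2\alpha^2}c\,\frac\lambda{(1-\lambda^{\ell+1})^2}.
\]
Condition (\ref{hyp}) holds at $\lambda=0$ because $E=h/c>0$, and for $\lambda>0$ by (\ref{critP}). This proves sufficiency.

For necessity, the discussion of (\ref{critP}) leaves only the case $\alpha>1$, $h>0$ to be examined. We use the reduction of Crandall and Rabinowitz \cite{CR}. Since $Q=F'$ is asymptotic to a positive multiple of $X^{\alpha-1}$, the limiting wall is $(\Phi_0,0)$. Its Hessian splits into
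\[
M_\Phi=-\partial_y^2+V_{\Phi\Phi}(\Phi_0,0),\qquad M_\sigma=-\partial_y^2+2V_q(\Phi_0,0).
\]
Both operators are Fredholm, and a Wronskian argument shows that each kernel has dimension at most one. The kernel of $M_\Phi$ is spanned by $\partial_y\Phi_0$.

The $\sigma$ equation gives $\|M_\sigma\sigma_X\|=o(\|\sigma_X\|)$ in $L^2$. So $M_\sigma$ has a null vector $\psi$, and $\sigma_X=s(\psi+\eta)$ with $\eta\perp\psi$, $s\to0$ and $\eta\to0$ in $H^2$. After a translation, $\Phi_X-\Phi_0\perp\partial_y\Phi_0$. The wall then solves, with $\tau=0$,
\begin{align*}
-\partial_y^2\Phi+V_\Phi\big(\Phi,s^2(\psi+\eta)^2\big)&=\tau\,\partial_y\Phi_0,\\
\big[-\partial_y^2+2V_q\big(\Phi,s^2(\psi+\eta)^2\big)-2X\big](\psi+\eta)&=0 .
\end{align*}
At $s=0$ the derivative of this system with respect to $(\Phi,\tau;\eta,X)$ is block triangular. It is invertible because the $\tau$ and $X$ directions supply the two cokernels. The implicit function theorem makes $X$ and $\eta$ smooth functions of $s^2$. Since $Q=s^2\|\psi+\eta\|^2$, it follows that $X$ is a smooth function of $Q$ at $Q=0$. But $X$ is asymptotic to a positive multiple of $Q^{1/(\alpha-1)}$. Hence $1/(\alpha-1)$ is a positive integer. $\square$

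\medskip
The two-dimensional allowed region of \cite{CGQ} thus reduces to arcs of the parabolas $4cd=(b+1)^2-4\alpha^2$, with $\alpha$ as in (\ref{quant}). The final sound speed $c_s^2=1/(2\alpha-1)$ is either $1$ or $\ell/(\ell+2)$. In \cite{CGQ} it could be arbitrarily small, whereas here it is at least $1/3$.

\subsection{The case $\Delta\ge0$}

These solutions were discarded in \cite{CGQ}, but some of their states are realizable. Now $\rho+p>0$ forces $c>0$, and hence $d\ge0$. Inequality (\ref{critq}) has negative solutions exactly when $b>0$ and $b^2>3cd$. So there are stable walls precisely for
\[
\frac{(b+1)^2}4\le cd<\frac{b^2}3,\qquad b>3+2\sqrt3,
\]
with $p$ between the two roots in (\ref{critq}). On the closure of that interval $\rho+p>0$, since a double zero of $\rho+p$ would have $d(p\rho)/dp=-2p>0$. The interval is therefore crossed in a finite number of e-folds, and it cannot describe the infinite future.

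\section{Cosmological analysis of the parameters}

Following \cite{CGQ}, we insert the wall fluid in the flat Friedmann equation,
\be
\frac{H^2}{H_0^2}=\Omega_m(1+z)^3+(1-\Omega_m)\frac\rho{\rho_0},\qquad d_L=(1+z)\int_0^z\frac{H_0\,dz'}{H(z')}.
\ee
Energy conservation gives $dw/d\ln a=-3(1+w)(c_s^2-w)$. Theorem \ref{main} turns this into
\be
6w(1+w)<\frac{dw}{d\ln a}<3w(1+w).
\ee
The upper bound is known for stable barotropic fluids \cite{baro}. The lower bound improves the causality bound $-3(1-w^2)$ of that work.

Let $N=(1+z)^3$, so that $d\rho/dN=(\rho+p)/N$. Then
\[
\frac{d^2\rho}{dN^2}=\frac{c_s^2(\rho+p)}{N^2}>0,\qquad
\frac{d}{d\ln N}\ln\frac{d(\rho^2)}{d(N^2)}=w+c_s^2<0 .
\]
So $\rho$ is convex in $N$, while $\rho^2$ is concave in $N^2$. The tangent lines at $z=0$ give
\be
-w_0+(1+w_0)(1+z)^3\ \le\ \frac\rho{\rho_0}\ \le\ \sqrt{-w_0+(1+w_0)(1+z)^6}
\ee
for as long as the fluid is a stable wall. Consequently, for $z\ge0$ in that range,
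\be
d_L^{\rm Chaplygin}(z;\Omega_m,w_0)\ \le\ d_L(z)\ \le\ d_L^{\Lambda{\rm CDM}}\big(z;\ \Omega_m+(1-\Omega_m)(1+w_0)\big).
\ee
Neither bound can be improved. The generalized Chaplygin gases with $0<\gamma<1$ are realizable on any finite redshift range, and they approach the two bounds as $\gamma\to1$ and $\gamma\to0$.

In a braneworld, vacuum energy may cancel part of the tension \cite{RS}. The gravitating pressure and density are then $p=p_{\rm wall}+\Lambda_0$ and $\rho=\rho_{\rm wall}-\Lambda_0$, with $\Lambda_0$ constant. Applying (\ref{crit}) to the wall gives $\rho+p>0$, $0<c_s^2<1$ and
\be
\Lambda_0>\frac{p+c_s^2\rho}{1-c_s^2}.
\ee
For (\ref{branch}) with $\alpha=1$, this is $\Lambda_0>\frac32p+(b+3)/(4c)$. A large $\Lambda_0$ can restore a finite part of the early history. No finite value reaches $X\to1$, since the wall needs $p<\Lambda_0$. The allowed values of $\alpha$ in Theorem \ref{late} do not change, because they depend only on $F'$.

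\section{Conclusions}

On a compact range of states, a purely kinetic k-essence model is the theory of a stable superconducting wall exactly when $\rho>0$ and $0<c_s^2<-w$. The necessity of this condition proves the supersonic character of neutral Witten defects in every codimension. Its sufficiency provides a five-dimensional theory for every admissible equation of state. For the quadratic model of \cite{CGQ}, the realizable states on the branch studied there are given by (\ref{pplus}), and the parameters that reach the infinite future by (\ref{quant}).

These results have definite limits. The walls live in flat spacetime, and the four-dimensional Friedmann equation is assumed, as in \cite{CGQ}. The function $F$ is exact for a constant phase gradient and is the leading term when the gradient varies slowly. The carrier has no electromagnetic coupling. The potentials we construct are smooth but not polynomial. Whether every supersonic equation of state is also realized by a string remains open.

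\end{document}
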